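\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Norm}[1]{\mathopen{|\mkern-1.5mu|\mkern-1.5mu|}#1%
  \mathclose{|\mkern-1.5mu|\mkern-1.5mu|}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

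\begin{document}

\title[Error estimates for piecewise locally periodic problems]
{A Short Proof of Operator Error Estimates\\
for Piecewise Locally Periodic Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Senik has recently obtained operator error estimates in $L_p$ and $W_p^1$ for
the operator $-\operatorname{div}A(x,x/\varepsilon)\nabla$ on a Lipschitz
domain with interfaces, where $A$ is bounded and periodic in the fast variable
and piecewise uniformly continuous in the slow one. We give a short proof of
these estimates, with the same hypotheses, corrector and rates. The gradient of
a test function is written as an integral of pieces, each supported in a ball
of radius comparable to $\varepsilon$ and orthogonal to all periodic
divergence-free fields of mean zero. This allows us to freeze the slow variable
on each ball separately. The result is a single bound for the residual, from
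which the global, the improved and the interior estimates all follow.
\end{abstract}

\maketitle

\section{Introduction}

A composite whose microstructure changes slowly within each phase, and abruptly
between phases, is modeled by an elliptic operator with piecewise locally
periodic coefficients. Homogenization replaces this operator by an effective
one, and operator error estimates measure the cost of the replacement uniformly
in the right-hand side. Senik~\cite{Se26} established such estimates under very
weak assumptions on the coefficients, the geometry and the boundary conditions.
Our purpose is to give a simpler proof of his results.

Let a Lipschitz domain $\Omega\subset\R^d$ be cut by an interface $\Gamma$ into
subdomains $\Omega_i$. On $\Omega_i$, let $A^\eps(x)=A(x,x/\eps_i)$, where $A$
is bounded, is periodic in the second variable and has modulus of continuity
$\omega_i$ in the first. Put $\varpi=\max_i\omega_i(\eps_i)$. Suppose that the
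resolvent of $\cA^\eps=-\Div A^\eps\nabla$ is uniformly bounded from $W_p^{-1}$
to $W_p^1$, that the cell problem is well posed, and that the gradient of the
effective solution has $L_p$-modulus of continuity $\omega_i$ on $\Omega_i$.
Then, with a corrector $\cK_\mu^\eps$ and with $\eps_\#=\eps_i$ on $\Omega_i$,
\begin{align}
\norm{(\cA^\eps-\mu)^{-1}-(\cA^0-\mu)^{-1}}_{L_p\to L_p}
 &\le C\varpi^{1/p},\label{intro1}\\
\norm{\nabla\bigl((\cA^\eps-\mu)^{-1}-(\cA^0-\mu)^{-1}
 -\eps_\#\cK_\mu^\eps\bigr)}_{L_p\to L_p}
 &\le C\varpi^{1/p}.\label{intro2}
\end{align}
If the adjoint effective problem is equally regular, the rate in \eqref{intro1}
becomes $\varpi$. Given a Caccioppoli inequality, so does the rate in
\eqref{intro2} away from $\partial\Omega\cup\Gamma$. The full statements are
Theorems~6.1--6.3 of \cite{Se26}, and they carry the same numbers below. We do
not revisit the verification of the hypotheses for strongly elliptic systems,
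which occupies Section~7 and the appendix of that paper.

Operator error estimates go back to Birman and Suslina~\cite{BS01}. Periodic
problems on domains were studied by Griso~\cite{Gr04,Gr06}, Zhikov and
Pastukhova~\cite{ZP05} and Suslina~\cite{Su13}, among others; see
\cite{Sh18}. For locally periodic problems we mention
\cite{PT07,Bo09,NSX20,Se23}.

The difficulty is always to show that the flux of a first-order approximation
is close to the effective flux in a weak sense. In \cite{Se26} this is done
through a resolvent identity with thirteen terms on each subdomain, whose
derivation is taken over from \cite{Se23}. It involves commutators of the
coefficient with translations and mollifications, and the interior estimate
requires a second identity. Niu, Shen and Xu~\cite[Section~3]{NSX20} treat
$p=2$ and Lipschitz dependence on the slow variable, without interfaces. They
construct flux correctors, differentiate them in the slow variable and commute
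the coefficient with a smoothing operator.

Our argument works on the test function $v$ instead. Let $\theta_z$ be the
kernel, centered at $z$, that already appears in the corrector. Then
\begin{equation}\label{intro3}
\nabla v=\int\psi_z\,dz,\qquad
\psi_z=\nabla\bigl(\theta_z(v-v(z))\bigr)+\theta_z\nabla v(z).
\end{equation}
The first summand of $\psi_z$ is orthogonal to divergence-free fields, and the
second to periodic fields of mean zero. When the difference of the two fluxes
is paired with $\psi_z$, we may therefore subtract its value with the slow
variable frozen at $z$, and what is left is small in the $L_p$-norm. No flux
corrector or commutator is needed. Nor is the cell solution or the flux ever
differentiated in the slow variable, so a general modulus of continuity costs
no more than the Lipschitz one.

Several ingredients are borrowed. Localizing a residual by a partition of unity
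and subtracting constants from the test function is a standard device of a
posteriori error analysis \cite{CF00,BMV20}. Gluing local solutions is the idea
of the partition of unity method \cite{MB96}, and it is used in homogenization
in~\cite{FN21}. Differences of the test function also occur in Griso's
periodicity defect \cite{Gr04} and in \cite{Se23,Se26}. Smoothing in the slow
variable alone is found in \cite{PT07,NSX20}. The passage from the residual to
the three theorems follows the usual route, as in \cite{NSX20,Se26}, with the
duality argument of \cite{Gr06,Su13}. Our contribution is the use of
\eqref{intro3} and the resulting proof of the residual bound. We rely on no
result from these papers, only on basic facts about Sobolev spaces.

Section~\ref{sec:not} fixes the notation. Sections~\ref{sec:orig}
and~\ref{sec:eff} introduce the two operators and the hypotheses, and
Section~\ref{sec:cor} the corrector. The theorems are stated in
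Section~\ref{sec:main} and proved in Section~\ref{sec:proof}.

\section{Notation}\label{sec:not}

The norms in $L_p(E)$ and $W_p^1(E)$ are written $\norm{\cdot}_{p,E}$ and
$\norm{\cdot}_{1,p,E}$, and the $L_2$-pairing is $(\cdot,\cdot)_E$; we omit $E$
when it is $\R^d$. Functions may be vector- or matrix-valued. The space of
periodic $W_p^1$-functions with cell $Q$ is $\tilde W_p^1(Q)$, and
$\mathring W_p^1(E)$ is the closure of $C_c^\infty(E)$. We let $p'$ be the
conjugate exponent. The Sobolev exponent $p^*$ is $dp/(d-p)$ if $p<d$, any
finite number $\ge p$ if $p=d$, and $\infty$ if $p>d$. The open
$t$-neighborhood of a set $E$ is $E_t$. The relation $\alpha\lesssim\beta$
means $\alpha\le C\beta$, with $C$ as described in Section~\ref{sec:main}.

A \emph{regular modulus of continuity} is a nondecreasing function $\omega$ on
$[0,\infty)$ with $\omega(0)=\omega(0+)=0$ and $\omega(1)=1$ such that
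$\omega(t)/t$ is nonincreasing. Thus $t\le\omega(t)\le1$ for $t\le1$, and
$\omega(\lambda t)\le\max\{1,\lambda\}\,\omega(t)$. We set
\[
[G]_{\omega,p,\Sigma}=\sup_{h\ne0}\omega(\abs h)^{-1}
\norm{G(\cdot+h)-G}_{p,\Sigma\cap(\Sigma-h)}.
\]

Let $B$ be the unit ball and $B_+=B\cap\{y_d>0\}$. A possibly unbounded domain
$\Sigma$ is \emph{uniformly weakly Lipschitz} if there are open sets $W_j$ of
bounded overlap and bi-Lipschitz maps $\Phi_j$ of $W_j$ onto $B$, with a common
constant $L$, such that $\Phi_j(W_j\cap\Sigma)=B_+$ and
$\Phi_j(W_j\cap\partial\Sigma)=B\cap\{y_d=0\}$, and every ball of a fixed
radius $t_0$ centered on $\partial\Sigma$ lies in some $W_j$. Reflection in the
charts gives a linear extension operator that is bounded in $L_p$ and $W_p^1$
for every finite $p$. Hence $W_p^1(\Sigma)$ embeds in $L_q(\Sigma)$ for
$q\in[p,p^*]$. We need two more standard facts:
\begin{align}
\abs{\Sigma\cap B(x,t)}&\gtrsim t^d,
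 &&x\in\Sigma,\ 0<t\le1,\label{dens}\\
\norm{\phi}_{1,(\partial\Sigma)_t}&\lesssim t\norm{\phi}_{W_1^1(\R^d)},
 &&t>0.\label{strip}
\end{align}
In both it suffices to take $t<t_0$. For \eqref{dens}, note that $B(x,t)$
contains a ball of radius $t/2$ that either lies in $\Sigma$ or is centered at
some $x_0\in\partial\Sigma$. In the second case it contains
$\Phi_j^{-1}(B_+\cap B(\Phi_j(x_0),t/2L))$ for some $j$. For \eqref{strip},
cover $(\partial\Sigma)_t$ by the preimages of the strips
$B\cap\{\abs{y_d}<Lt\}$. Extend $\phi\circ\Phi_j^{-1}$ from $B$ to a function
$\tilde\phi\in W_1^1(\R^d)$, integrate
$\abs{\tilde\phi}\le\int_\R\abs{\partial_d\tilde\phi}\,dy_d$ over the strip,
and sum over~$j$.

\section{Original operator}\label{sec:orig}

Let $\Omega$ be a uniformly weakly Lipschitz domain, divided by an interface
$\Gamma$ into finitely many uniformly weakly Lipschitz subdomains $\Omega_i$.
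Each $\Omega_i$ comes with a regular modulus of continuity $\omega_i$, a
lattice $\sL_i$ whose open cell $Q_i$ is a parallelepiped of unit volume
centered at the origin, and a scale $\eps_i=\eps_i(\eps)>0$ that tends to $0$
with $\eps$. We write $\eps_\#$ for the function equal to $\eps_i$ on
$\Omega_i$.

The coefficient $A(x,y)$ is a linear map on $\C^{n\times d}$. For
$x\in\Omega_i$, it is measurable and $\sL_i$-periodic in $y$, and
\begin{equation}\label{HA}
\abs{A(x,y)}\lesssim1,\qquad
\abs{A(x,y)-A(x',y)}\lesssim\omega_i(\abs{x-x'}),\qquad x,x'\in\Omega_i.
\end{equation}
This is the condition $A\in C^{0,\omega_i}(\bar\Omega_i;L_\infty(Q_i))$ for a
suitable representative, obtained by extending $A$ from a countable dense set
of points $x$. On $\Omega_i$ we put $A^\eps(x)=A(x,x/\eps_i)$.

Fix $p\in(1,\infty)$ and $\mu\in\C$. The boundary conditions are given by
closed subspaces $\sW_p^1\subset W_p^1(\Omega)^n$ and
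$\sW_{p'}^1\subset W_{p'}^1(\Omega)^n$ containing $C_c^\infty(\Omega)^n$, and
by a bounded operator $\sigma$ from the trace space of $\sW_p^1$ to the
conjugate dual of the trace space of $\sW_{p'}^1$. With $\gamma$ denoting the
trace on $\partial\Omega$, define
$\cA_\mu^\eps\colon\sW_p^1\to(\sW_{p'}^1)^*$ by
\begin{equation}\label{form}
(\cA_\mu^\eps u,v)_\Omega=(A^\eps\nabla u,\nabla v)_\Omega
+(\sigma\gamma u,\gamma v)_{\partial\Omega}-\mu(u,v)_\Omega.
\end{equation}
We consider $\eps\in(0,\eps_\mu]$, assume that all $\eps_i\le1$ in this range,
and suppose that $\cA_\mu^\eps$ is an isomorphism with
\begin{equation}\label{Hres}
\norm{u}_{1,p,\Omega}\lesssim\norm{\cA_\mu^\eps u}_{(\sW_{p'}^1)^*},
\qquad u\in\sW_p^1.
\end{equation}
The adjoint operator is of the same type, with $A^*$, $\sigma^*$, $\bar\mu$ and
$p'$, and it satisfies \eqref{Hres} with the same constant. Objects related to
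it are marked with ``$+$''.

Let $\chi,\chi'$ be bounded Lipschitz functions on $\bar\Omega$ with
$\supp\chi\subset\supp\chi'\subset\Omega\setminus\Gamma$. The \emph{interior
energy estimate} for this pair is the bound, uniform in $\eps$,
\begin{equation}\label{Hcac}
\norm{\nabla(\chi u)}_{p,\Omega}\lesssim\norm{u}_{p,\Omega}
+\sup_{\norm{v}_{1,p',\Omega}\le1}\abs{(\cA_\mu^\eps u,\bar\chi'v)_\Omega},
\qquad u\in C_c^\infty(\Omega\setminus\Gamma)^n.
\end{equation}
It is assumed only in Theorem~\ref{thm3}.

\section{Effective operator}\label{sec:eff}

For $x\in\Omega_i$, suppose that $\cA(x)=-\Div_yA(x,\cdot)\nabla_y$ is an
isomorphism of $\tilde W_p^1(Q_i)^n/\C^n$ onto
$(\tilde W_{p'}^1(Q_i)^n/\C^n)^*$ and that
\begin{equation}\label{Hcell}
\norm{\cA(x)^{-1}}\lesssim1\quad\text{uniformly in }x.
\end{equation}
For $\xi\in\C^{n\times d}$, let $N(x,\cdot)\xi$ be the periodic solution of
mean zero of the cell problem, and define the effective coefficient $A^0$:
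\begin{equation}\label{cell}
\Div_yA(x,y)(\xi+\nabla_yN(x,y)\xi)=0,\qquad
A^0(x)=\int_{Q_i}A(x,y)(I+\nabla_yN(x,y))\,dy.
\end{equation}
The equation also holds in the sense of distributions on $\R^d$, as one sees
by periodizing a test function. (Using $D=-i\nabla$ in place of $\nabla$, as
\cite{Se26} does, changes neither $A^0$ nor the corrector.) The next lemma is
classical.

\begin{lem}\label{lem:cell}
The functions $N\colon\Omega_i\to\tilde W_p^1(Q_i)$ and $A^0$ are bounded on
$\Omega_i$ and have modulus of continuity $\lesssim\omega_i$. The effective
coefficient for $A^*$ is $(A^0)^*$.
\end{lem}

\begin{proof}
We have $\cA(x)N(x,\cdot)\xi=\Div_yA(x,\cdot)\xi$ and
\[
\cA(x')\bigl(N(x',\cdot)-N(x,\cdot)\bigr)\xi
=\Div_y\bigl(A(x',\cdot)-A(x,\cdot)\bigr)(\xi+\nabla_yN(x,\cdot)\xi).
\]
So \eqref{HA}, \eqref{Hcell} and the Poincar\'e inequality give the claim for
$N$, and hence for $A^0$. By duality, \eqref{Hcell} holds for $A^*$ and $p'$.
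The two cell problems show that both $\langle A^0\xi,\xi'\rangle$ and
$\langle\xi,(A^*)^0\xi'\rangle$ equal
$\int_{Q_i}\langle A(\xi+\nabla_yN\xi),\xi'+\nabla_yN^+\xi'\rangle\,dy$.
\end{proof}

The effective operator $\cA_\mu^0$ is given by \eqref{form} with $A^0$ in place
of $A^\eps$. We suppose that it is an isomorphism and that, for every $i$,
\begin{equation}\label{Hreg}
[\nabla(\cA_\mu^0)^{-1}f]_{\omega_i,p,\Omega_i}\lesssim\norm{f}_{p,\Omega},
\qquad f\in L_p(\Omega)^n.
\end{equation}
By Lemma~\ref{lem:cell}, the effective operator of the adjoint problem is the
adjoint of $\cA_\mu^0$, so it is an isomorphism too. Its regularity is an extra
hypothesis. We write \eqref{Hreg}$^+$ for the analog of \eqref{Hreg} for the
adjoint, with exponent $p'$ and with regular moduli $\omega_i^+$, where
$\omega_i^+\ge\omega_i$ as in \cite{Se26}.

\section{Corrector}\label{sec:cor}

\subsection{Definition}

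Let $f\in L_p(\Omega)^n$, $u_\eps=(\cA_\mu^\eps)^{-1}f$ and
$u_0=(\cA_\mu^0)^{-1}f$. In this section we work on one subdomain
$\Sigma=\Omega_i$ and drop the index, so that $\eps$, $\omega$, $\sL$, $Q$ mean
$\eps_i$, $\omega_i$, $\sL_i$, $Q_i$. Put
\[
\delta=\eps\diam Q,\qquad B_z=B(z,\delta),\qquad
\rho(x)=\dist(x,\partial\Sigma),\qquad
\Pi=\{x\in\Sigma:\rho(x)<6\delta\}.
\]

Extend $N$ from $\Sigma$ to a bounded measurable function
$\R^d\to\tilde W_p^1(Q)$. Choose a linear extension operator $\cE$ from
$\Sigma$ to $\R^d$ that is bounded in $L_p$ and in $W_p^1$, and set
$g=\cE(\nabla u_0|_\Sigma)$. Let $J\in C_c^{0,1}(Q)$ be even and nonnegative
with $\int J=1$, and define
\[
\theta=J*\mathbf 1_Q,\qquad\theta_z(x)=\eps^{-d}\theta((x-z)/\eps).
\]
Then $\theta_z$ is a $C^1$-function with compact support in $B_z$, and
\begin{equation}\label{th1}
\abs{\theta_z}+\eps\abs{\nabla\theta_z}\lesssim\eps^{-d},\qquad
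\int\theta_z(x)\,dz=1.
\end{equation}
Since $\theta_z$ is a superposition of indicators of translates of $\eps Q$,
\begin{equation}\label{th2}
\int\theta_z(x)\,b(x)\,dx=0
\quad\text{for every $\eps\sL$-periodic $b$ of mean zero.}
\end{equation}
For locally integrable $V\colon\R^d\to\tilde W_p^1(Q)^n$ and
$G\colon\R^d\to\C^{n\times d}$, let
\[
MV(x)=\int\theta_z(x)\,V(z,x/\eps)\,dz,\qquad KG=\eps M(NG),\qquad k=Kg.
\]

Finally, take a Lipschitz cutoff $\chi_\eps$ on $\bar\Omega$ that vanishes near
$\Gamma$. On each subdomain we require that
$\abs{\chi_\eps}+\eps\abs{\nabla\chi_\eps}\lesssim1$ and that $\chi_\eps=1$ at
distance greater than $3\delta/2$ from $\Gamma$. The corrector is defined,
subdomain by subdomain, by
\[
\eps_\#\cK_\mu^\eps f=\chi_\eps k.
\]
The kernel $\theta$ is that of mollification followed by Steklov smoothing, so
this is the corrector of \cite[Section~5]{Se26}, with all the choices allowed
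there.

\subsection{Estimates}

We normalize $\norm{f}_{p,\Omega}\le1$, so that $\norm{g}_p\lesssim1$. The
regularity hypothesis enters only through the following lemma. Its splitting is
the usual one from the theory of the $K$-functional, cf.~\cite{JS77}.

\begin{lem}\label{lem:g}
We have $g=g'+g''$ with
$\norm{g'}_p+\eps\norm{g''}_{1,p}\lesssim\omega(\eps)$. Moreover,
\begin{equation}\label{g}
\sup_{\abs h\le2\delta}\norm{g(\cdot+h)-g}_p\lesssim\omega(\eps),\qquad
\norm{g}_{p,(\partial\Sigma)_{9\delta}}\lesssim\omega(\eps)^{1/p}.
\end{equation}
\end{lem}

\begin{proof}
For $x,z\in\Sigma$, let $\kappa(x,z)$ be $(1-\abs{x-z}/\eps)_+$ divided by its
integral over $z\in\Sigma$. By \eqref{dens},
$\abs\kappa+\eps\abs{\nabla_x\kappa}\lesssim\eps^{-d}$. Since $\kappa$ has
integral $1$ in $z$, the function $\tilde g(x)=\int_\Sigma\kappa(x,z)g(z)\,dz$
satisfies
\[
\abs{g(x)-\tilde g(x)}+\eps\abs{\nabla\tilde g(x)}
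\lesssim\eps^{-d}\int_{\Sigma\cap B(x,\eps)}\abs{g(z)-g(x)}\,dz.
\]
By \eqref{Hreg}, the right-hand side has $L_p(\Sigma)$-norm
$\lesssim\omega(\eps)$. Thus $g'=\cE(g|_\Sigma-\tilde g)$ and
$g''=\cE\tilde g$ give the splitting, and the first bound in \eqref{g} follows
from it. For the second, use $\norm{g'}_p\lesssim\omega(\eps)$ and apply
\eqref{strip} to $\abs{g''}^p$, whose $W_1^1$-norm is
$\lesssim\norm{g''}_p^{p-1}\norm{g''}_{1,p}\lesssim\omega(\eps)/\eps$.
\end{proof}

We measure functions on the balls $B_z$ by the averaged norms
$\Norm{\phi}_{q,z}=\abs{B_z}^{-1/q}\norm{\phi}_{q,B_z}$. By Fubini's theorem,
\begin{equation}\label{fub}
\norm{\phi}_{q,E}\le\bigl\lVert z\mapsto\Norm{\phi}_{q,z}\bigr\rVert_{q,E_\delta},
\qquad
\bigl\lVert z\mapsto\Norm{\phi}_{q,z}\bigr\rVert_{q}=\norm{\phi}_q.
\end{equation}

\begin{lem}\label{lem:M}
For $q\in[p,p^*]$ and $z\in\R^d$,
\[
\Norm{MV}_{q,z}+\eps\Norm{\nabla MV}_{p,z}
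\lesssim\eps^{-d}\int_{\abs h<2\delta}\norm{V(z+h,\cdot)}_{1,p,Q}\,dh.
\]
\end{lem}

\begin{proof}
On $B_z$, the function $MV$ is the integral of
$\theta_{z+h}V(z+h,\cdot/\eps)$ over $\abs h<2\delta$. The ball $B_z$ meets a
bounded number of cells of $\eps\sL$. Apply Minkowski's inequality, \eqref{th1}
and the Sobolev embedding on $Q$.
\end{proof}

\begin{cor}\label{cor:k}
We have $k\in W_p^1(\R^d)^n$ and, for $q\in[p,p^*]$,
\begin{gather}
\norm{\nabla u_0}_{p,\Pi}+\eps^{-1}\norm{k}_{p,\Pi}+\norm{\nabla k}_{p,\Pi}
\lesssim\omega(\eps)^{1/p},\label{klayer}\\
\norm{k}_q\lesssim\omega(\eps).\label{kq}
\end{gather}
\end{cor}

\begin{proof}
Since $N$ is bounded, Lemma~\ref{lem:M} and \eqref{fub} give, for any
measurable set $E$,
\[
\norm{KG}_{q,E}\lesssim\eps\norm{G}_{q,E_{3\delta}},\qquad
\norm{\nabla KG}_{p,E}\lesssim\norm{G}_{p,E_{3\delta}}.
\]
With $E=\Pi$ and \eqref{g}, this is \eqref{klayer}. With $E=\R^d$ and the
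Sobolev embedding, it yields
$\norm{k}_q\lesssim\norm{Kg'}_{1,p}+\eps\norm{g''}_q
\lesssim\norm{g'}_p+\eps\norm{g''}_{1,p}\lesssim\omega(\eps)$.
\end{proof}

\section{Main results}\label{sec:main}

Put $\varpi=\max_i\omega_i(\eps_i)$ and $\varpi^+=\max_i\omega_i^+(\eps_i)$, so
that $\varpi\le\varpi^+\le1$. The three theorems below are due to
Senik~\cite{Se26}. They hold for all $\eps\in(0,\eps_\mu]$ and
$f\in L_p(\Omega)^n$. The constants depend only on $d$, $n$, $p$, $q$, $\mu$,
the Lipschitz structures, the cells, the bounds for the auxiliary objects fixed
in Section~\ref{sec:cor}, and the constants in the numbered hypotheses of each
theorem. In Theorem~\ref{thm3} they also depend on $\chi$ and~$\chi'$.

\begin{thm}\label{thm1}
Assume \eqref{HA}, \eqref{Hres} and \eqref{Hcell}, and let $\cA_\mu^0$ be an
isomorphism satisfying \eqref{Hreg}. Then, for $q\in[p,p^*]$,
\begin{align}
\norm{u_\eps-u_0}_{q,\Omega}
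 &\lesssim\varpi^{1/p}\norm{f}_{p,\Omega},\label{T1a}\\
\norm{\nabla(u_\eps-u_0-\eps_\#\cK_\mu^\eps f)}_{p,\Omega}
 &\lesssim\varpi^{1/p}\norm{f}_{p,\Omega}.\label{T1b}
\end{align}
\end{thm}

\begin{thm}\label{thm2}
If \eqref{Hreg}$^+$ holds as well, then
\[
\norm{u_\eps-u_0}_{p,\Omega}
\lesssim\varpi^{1/p}(\varpi^+)^{1/p'}\norm{f}_{p,\Omega}.
\]
\end{thm}

\begin{thm}\label{thm3}
In the setting of Theorem~\ref{thm2}, let \eqref{Hcac} hold for a pair
$\chi,\chi'$ supported at a positive distance from
$\partial\Omega\cup\Gamma$. Then
\[
\norm{\chi\nabla(u_\eps-u_0-\eps_\#\cK_\mu^\eps f)}_{p,\Omega}
\lesssim\varpi^{1/p}(\varpi^+)^{1/p'}\norm{f}_{p,\Omega}.
\]
\end{thm}

\begin{rem}
The norm of $(\cA_\mu^0)^{-1}$ is absent from the list above, although our
proof uses it to bound $\norm{\nabla u_0}_{p,\Omega}$. It is removed as in
\cite[Remark~6.4]{Se26}. Once \eqref{T1a} is known with some constant, we have
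$u_\eps\to u_0$ in $L_p$. Weak lower semicontinuity and \eqref{Hres} then bound
$\norm{u_0}_{1,p,\Omega}$ by $\norm{f}_{p,\Omega}$ with the constant from
\eqref{Hres}, and we run the proof again with this bound. The same applies to
the adjoint.
\end{rem}

\section{Proof of the main results}\label{sec:proof}

\subsection{Decomposition of the test function}

We return to one subdomain $\Sigma$ and the notation of Section~\ref{sec:cor}.
Let $Z=\{z\in\Sigma:\rho(z)>3\delta\}$. Call a field in
$L_{p,\mathrm{loc}}(\R^d)^{n\times d}$ a \emph{cell flux} if it is
$\eps\sL$-periodic, divergence-free and of mean zero. The following lemma says
that a field which is close to some cell flux on every small ball has small
divergence. No relation between the cell fluxes on different balls is assumed.

\begin{lem}\label{lem:key}
Let $F\in L_p(\Sigma)^{n\times d}$ and $m\in L_p(Z)$. Suppose that for almost
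every $z\in Z$ there is a cell flux $b_z$ with $\Norm{F-b_z}_{p,z}\le m(z)$.
Then, for all $v\in W_{p'}^1(\Sigma)^n$,
\[
\abs{(F,\nabla v)_\Sigma}\lesssim\norm{m}_{p,Z}\norm{\nabla v}_{p',\Sigma}
+\norm{F}_{p,\Pi}\norm{\nabla v}_{p',\Pi}.
\]
\end{lem}

\begin{proof}
For almost every $z\in Z$, define
\[
\psi_z=\nabla\bigl(\theta_z(v-v(z))\bigr)+\theta_z\nabla v(z).
\]
This field is supported in $B_z$ and has three properties.

First, $(b_z,\psi_z)=0$, because $b_z$ is divergence-free and satisfies
\eqref{th2}.

Second, since $\nabla_x\theta_z(x)=-\nabla_z\theta_z(x)$, we have
\[
\psi_z(x)=\nabla_x\bigl(\theta_z(x)v(x)\bigr)
+\nabla_z\bigl(\theta_z(x)v(z)\bigr).
\]
If $x\in\Sigma$ and $\rho(x)>4\delta$, then $B_x\subset Z$. The last term
integrates to zero over $z\in Z$, and \eqref{th1} gives
$\int_Z\psi_z(x)\,dz=\nabla v(x)$ for almost all such $x$.

Third, for $\abs h<\delta$,
\[
\abs{B_z}\,\abs{\psi_z(z+h)}\lesssim\abs{\nabla v(z+h)}+\abs{\nabla v(z)}
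+\eps^{-1}\abs{v(z+h)-v(z)}.
\]
Over any measurable $E\subset Z$, the $L_{p'}$-norm in $z$ of the right-hand
side is $\lesssim\norm{\nabla v}_{p',E_\delta}$. Averaging over $h$, we see
that $\Psi(z)=\abs{B_z}\,\Norm{\psi_z}_{p',z}$ satisfies
\begin{equation}\label{Psi}
\norm{\Psi}_{p',E}\lesssim\norm{\nabla v}_{p',E_\delta}.
\end{equation}

Now let $F'$ equal $F$ on $\Sigma\cap\{\rho\le4\delta\}$ and $0$ elsewhere.
Applying the second property to $F-F'$ and then using the first, we get
\[
(F,\nabla v)_\Sigma=(F',\nabla v)_\Sigma
+\int_Z(F-b_z,\psi_z)\,dz-\int_Z(F',\psi_z)\,dz.
\]
By H\"older's inequality, the two integrands are at most $m(z)\Psi(z)$ and
$\Norm{F'}_{p,z}\Psi(z)$. The latter vanishes outside
$E=Z\cap\{\rho<5\delta\}$, and $E_\delta\subset\Pi$. The lemma follows from
H\"older's inequality in $z$, \eqref{Psi} and \eqref{fub}; the same bounds
justify the use of Fubini's theorem.
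\end{proof}

\subsection{The residual}

Let $\norm{f}_{p,\Omega}\le1$. On each subdomain set
\[
\eta=\min\{1,(\rho/\delta-1)_+\},\qquad w=u_0+\eta k,\qquad e=u_\eps-w.
\]
The function $\eta k$ vanishes near $\partial\Omega\cup\Gamma$, so it lies in
$\mathring W_p^1(\Omega)^n$ and $e\in\sW_p^1$. Let $\Pi_\#$ be the union of the
layers $\Pi$ over all subdomains. By \eqref{klayer},
\begin{equation}\label{wlayer}
\norm{\nabla w}_{p,\Pi_\#}\lesssim\varpi^{1/p}.
\end{equation}

\begin{lem}\label{lem:res}
Under the hypotheses of Theorem~\ref{thm1}, for all $v\in\sW_{p'}^1$,
\begin{equation}\label{res}
\abs{(\cA_\mu^\eps e,v)_\Omega}\lesssim\varpi\norm{v}_{1,p',\Omega}
+\varpi^{1/p}\norm{\nabla v}_{p',\Pi_\#}.
\end{equation}
\end{lem}

\begin{proof}
Since $\cA_\mu^\eps u_\eps=\cA_\mu^0u_0$ and $\gamma w=\gamma u_0$,
\[
(\cA_\mu^\eps e,v)_\Omega=-(F,\nabla v)_\Omega+\mu(\eta k,v)_\Omega,\qquad
F=A^\eps\nabla w-A^0\nabla u_0.
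\]
The last term is covered by \eqref{kq}, and
$\norm{F}_{p,\Pi_\#}\lesssim\varpi^{1/p}$ by \eqref{klayer} and
\eqref{wlayer}. It remains to verify the hypothesis of Lemma~\ref{lem:key} on
each subdomain, with $\norm{m}_{p,Z}\lesssim\omega(\eps)$.

Write $U(z)=N(z,\cdot)g(z)$. Fix $z\in Z$ and freeze the slow variable there:
\[
P_z(x)=g(z)+\nabla_yU(z,x/\eps),\qquad
b_z(x)=A(z,x/\eps)P_z(x)-A^0(z)g(z).
\]
By \eqref{cell}, $b_z$ is a cell flux. On $B_z$ we have $\eta=1$ and
$\nabla u_0=g$. By \eqref{th1}, $M$ takes the constant function $U(z)$ to
$U(z,\cdot/\eps)$. Therefore, on $B_z$,
\begin{align*}
\nabla w-P_z&=g-g(z)+\eps\nabla M\bigl(U-U(z)\bigr),\\
F-b_z&=A^\eps(\nabla w-P_z)+\bigl(A^\eps-A(z,\cdot/\eps)\bigr)P_z
-\bigl(A^0g-A^0(z)g(z)\bigr).
\end{align*}
For $\abs h<2\delta$ the point $z+h$ lies in $\Sigma$, and
Lemma~\ref{lem:cell} gives
\[
\norm{U(z+h)-U(z)}_{1,p,Q}+\abs{(A^0g)(z+h)-(A^0g)(z)}
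\lesssim\omega(\eps)\abs{g(z)}+\abs{g(z+h)-g(z)}.
\]
Also, $\Norm{P_z}_{p,z}\lesssim\abs{g(z)}$, and
$\abs{A^\eps-A(z,\cdot/\eps)}\lesssim\omega(\eps)$ on $B_z$. Applying
Lemma~\ref{lem:M} to $V=U-U(z)$, we conclude that
\[
\Norm{F-b_z}_{p,z}\lesssim\omega(\eps)\abs{g(z)}
+\biggl(\eps^{-d}\int_{\abs h<2\delta}\abs{g(z+h)-g(z)}^p\,dh\biggr)^{1/p}.
\]
By \eqref{g}, the right-hand side has $L_p$-norm $\lesssim\omega(\eps)$ in $z$.
\end{proof}

\subsection{Proofs of the main results}

The three theorems correspond to three choices of $v$ in \eqref{res}: an
arbitrary function, a solution of the adjoint problem, and a function that
vanishes on the layer. We keep the normalization $\norm{f}_{p,\Omega}\le1$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
From \eqref{res} and \eqref{Hres},
\begin{equation}\label{e}
\norm{e}_{1,p,\Omega}\lesssim\varpi^{1/p}.
\end{equation}
Since $u_\eps-u_0=e+\eta k$, the Sobolev embedding and \eqref{kq} give
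\eqref{T1a}. Next,
\begin{equation}\label{diff}
u_\eps-u_0-\eps_\#\cK_\mu^\eps f=e+(\eta-\chi_\eps)k.
\end{equation}
On each subdomain, $\eta-\chi_\eps$ is bounded, vanishes where $\rho>2\delta$
and has gradient $\lesssim\eps_i^{-1}$. Hence \eqref{T1b} follows from
\eqref{e} and \eqref{klayer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\norm{f^+}_{p',\Omega}\le1$ and $v=((\cA_\mu^\eps)^+)^{-1}f^+$, so that
$\norm{v}_{1,p',\Omega}\lesssim1$. The adjoint problem satisfies the hypotheses
of Theorem~\ref{thm1} with $p'$ and $\omega_i^+$. Thus $v=e^++w^+$, and the
bounds \eqref{e} and \eqref{wlayer} for that problem give
$\norm{\nabla v}_{p',\Pi_\#}\lesssim(\varpi^+)^{1/p'}$. Since
$(e,f^+)_\Omega=(\cA_\mu^\eps e,v)_\Omega$, we obtain from \eqref{res} that
\begin{equation}\label{e0}
\norm{e}_{p,\Omega}\lesssim\varpi+\varpi^{1/p}(\varpi^+)^{1/p'}
\lesssim\varpi^{1/p}(\varpi^+)^{1/p'}.
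\end{equation}
By \eqref{kq}, the term $\eta k$ obeys the same bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
If $\Pi_\#$ meets $\supp\chi'$, then some $\eps_i\gtrsim1$. In that case
$\varpi^+\gtrsim1$, and \eqref{T1b} suffices. Otherwise the last term in
\eqref{diff} vanishes near $\supp\chi$, and we need only estimate
$\chi\nabla e$. Take a bounded Lipschitz function $\zeta$, independent of
$\eps$, that equals $1$ near $\supp\chi'$ and is supported at a positive
distance from $\partial\Omega\cup\Gamma$. By density, \eqref{Hcac} applies to
$u=\zeta e$. For $v\in W_{p'}^1(\Omega)^n$, the function $\bar\chi'v$ belongs
to $\mathring W_{p'}^1(\Omega)^n$ and vanishes on $\Pi_\#$, so \eqref{res}
gives
\[
\abs{(\cA_\mu^\eps u,\bar\chi'v)_\Omega}
=\abs{(\cA_\mu^\eps e,\bar\chi'v)_\Omega}
\lesssim\varpi\norm{v}_{1,p',\Omega}.
\]
Hence $\norm{\chi\nabla e}_{p,\Omega}\lesssim\norm{e}_{p,\Omega}+\varpi$, and
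\eqref{e0} completes the proof.
\end{proof}

\end{document}
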